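\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{On the largest gaps between divisors of $n!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that consecutive divisors of $n!$ between $e^n$ and $e^{-n}n!$ have ratio at most $1+\exp(-c\sqrt n/(\log n)^{3/4})$. The exponent $1/2$ is the one that the usual Fourier method gives under the Riemann Hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Let $\tau(m)$ be the number of divisors of $m$, and let $d<d'$ stand for consecutive divisors of $n!$. The smallest and the largest divisors are sparse, so we leave them aside and put
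\[
 G(n)=\max\Big\{\frac{d'}{d}-1:\ e^n\le d<d'\le e^{-n}n!\Big\}.
\]
Since $\log\tau(n!)\ll n/\log n$, the box principle gives $G(n)\ge\exp(-Cn/\log n)$ for large $n$. If the logarithms of the divisors were spread like random points, we would have
\[
 G(n)=\exp\big(-n^{1-o(1)}\big).
\]

This paper is concerned with upper bounds for $G(n)$. We do not reach the expected exponent $1$. We reach the exponent $1/2$, and we use no information about the zeros of $\zeta(s)$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Put
\[
 \delta(n)=\exp\Big(-\frac{c\sqrt n}{(\log n)^{3/4}}\Big).
\]
If $n$ is large and $e^n\le x\le\sqrt{n!}$, then the interval $(x,\,x+\delta(n)x]$ contains a divisor of $n!$. If also $x\ge\exp(3n\log\log n)$, it contains at least $\tau(n!)^{1-O(1/\sqrt{\log n})}$ divisors. In particular $G(n)\le\delta(n)$.
\end{theorem}

\begin{corollary}\label{smooth}
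If $k$ is a large integer and $x\ge e^k$, then $(x,\,x+\delta(k)x]$ contains an integer with no prime factor above $k$. Thus, for every large $x$, the interval
\[
 \big(x,\ x+x\exp(-(\log x)^{1/2-o(1)})\big]
\]
contains an integer with no prime factor above $\log x$.
\end{corollary}

Erd\H os asked whether, for fixed $\alpha>1$, the sum of $(d'/d-1)^\alpha$ over the consecutive divisors of $m$ stays bounded for infinitely many $m$. Vose \cite{Vose} constructed such integers, and Tenenbaum \cite{Ten87} showed that the factorials are among them. The individual gaps were studied by Berend and Harmse \cite{BH}, who proved
\[
 d'/d-1\le\exp(-c(\log n)^2)
\]
for the divisors near $\sqrt{n!}$. For integers composed of a fixed set of at least two primes, Tijdeman \cite{Tij} bounded the relative gaps near $x$ by a negative power of $\log x$. For integers composed of the primes up to $k$, the saddle point method of Hildebrand and Tenenbaum \cite{HT} reaches intervals of relative length about $\exp(-(\log k)^{3/2-\epsilon})$.

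The Fourier approach to these questions rests on lower bounds for
\[
 \sum_{p\le n}\big(1-\cos(t\log p)\big).
\]
If $\zeta(s)$ has no zeros in $\operatorname{Re}s>\theta$, this sum is $\gg n/\log n$ for $1\le|t|\le\exp(n^{1-\theta-\epsilon})$, and one obtains relative gaps of size $\exp(-n^{1-\theta-\epsilon})$. The recent half-plane $\theta=7/8$ of \cite{OAI} therefore leads to the exponent $1/8-\epsilon$, which is the best unconditional exponent that we can extract from the literature. The Riemann Hypothesis leads to $1/2-\epsilon$. These remarks are for comparison only and are not used below.

Our starting point is an idea of Pisot \cite{Pisot}. If an integer sequence is close in $\ell^2$ to a sufficiently regular sequence, then its Hankel determinants vanish, and so it satisfies a linear recurrence. Suppose that $t\log p$ is close to an integer $a_p$ for all $p\le y$, where $t$ is large but $\log t$ is small compared with $\sqrt y$. The $a_p$ define a completely additive function $a(m)$ close to $t\log m$. Such a function can satisfy a short recurrence only if $a(2)=0$, which is impossible here.

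This argument excludes one frequency $t$ at a time, and it bounds the relevant sum of squared errors from below only by a constant. That is too weak to be summed over $\exp(c\sqrt y)$ frequencies. We therefore run the argument for a whole lattice of frequencies at once, and bound the determinant of that lattice from below. The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}, conjectured by Dadush (see \cite{DR}), then controls the sum over all frequencies with only a logarithmic loss.

To state these steps precisely, let $y$ be a large integer, let $\cP$ be the set of primes $p\le y$, and put
\begin{equation}\label{T}
 T=\exp(\sqrt y/25).
\end{equation}
For $v\in\Z^{\cP}$ define $\Phi(v)\in\R^{\cP}$ by
\begin{equation}\label{Phi}
 \Phi(v)_2=T\sum_{p\le y}v_p\log p,\qquad
 \Phi(v)_p=v_p\sqrt{p/y}\quad(3\le p\le y).
\end{equation}
Then $\Lambda=\Phi(\Z^{\cP})$ is a lattice of full rank. It is a weighted form of Schnorr's prime number lattice \cite{Schnorr}. Let $\Lambda^*$ be its dual.

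\begin{theorem}\label{dets}
There is an absolute constant $\eta>0$ such that, for all large $y$, every non-zero sublattice $M$ of $\Lambda^*$ satisfies
\[
 \det M\ge\eta^{\rank M}.
\]
\end{theorem}

\begin{theorem}\label{approx}
There is an absolute constant $C_0$ with the following property. Let $y$ be large and $W=C_0(\log y)^{3/2}$. For every real $\xi$ there are integers $v_p$ $(p\le y)$ such that
\begin{equation}\label{app}
 \Big|\sum_{p\le y}v_p\log p-\xi\Big|\le\frac WT,\qquad
 |v_p|\le W\sqrt{y/p}\quad(3\le p\le y).
\end{equation}
\end{theorem}

Let us deduce Theorem \ref{main} from Theorem \ref{approx}. Take
\[
 y=\lfloor\kappa n(\log n)^{-3/2}\rfloor .
\]
Chebyshev's bound gives $\sum_{p\le y}\sqrt{y/p}\,\log p\ll y$. Hence we can fix $\kappa>0$ so small that, for all large $n$,
\begin{equation}\label{kappa}
 Wy\le\frac n4,\qquad W\sum_{p\le y}\sqrt{y/p}\,\log p\le\frac n{20}.
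\end{equation}
Put
\[
 m=2^{\lfloor n/10\rfloor}\prod_{3\le p\le y}p^{\lfloor W\sqrt{y/p}\rfloor}.
\]
Then $m\le e^n$. Also $m^2$ divides $n!$, because $2\lfloor n/10\rfloor\le\lfloor n/2\rfloor$ and
\[
 2W\sqrt{y/p}\le\frac{2Wy}{p}\le\frac{n}{2p}\le\Big\lfloor\frac np\Big\rfloor\qquad(p\le y).
\]
Write $n!=n_1n_2$, where $n_1$ is composed of the primes up to $y$ and $n_2$ of the larger primes. By Mertens' theorem,
\begin{equation}\label{n2}
 \log n_2\le\sum_{y<p\le n}\frac{n\log p}{p-1}=n\log\frac ny+O(n)\le2n\log\log n .
\end{equation}
It follows that $n_1/m\ge\sqrt{n!}$ for large $n$.

Now let $m\le z\le\sqrt{n!}$, and let $d_0$ be the largest divisor of $n_1/m^2$ not exceeding $z/m$. Since $z/m\le n_1/m^2$ and no prime factor of $n_1$ exceeds $y$, we have $1\le z/(md_0)\le y$. Apply Theorem \ref{approx} with
\[
 \xi=\log\frac{z}{md_0}+\frac{2W}{T}.
\]
By \eqref{app} and \eqref{kappa},
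\[
 |v_2|\log2\le\frac n{20}+\log y+\frac{3W}{T},
\]
so that $|v_2|\le\lfloor n/10\rfloor$. Therefore
\[
 d=d_0\,m\prod_{p\le y}p^{v_p}
\]
is an integer dividing $d_0m^2$, and hence dividing $n_1$. It satisfies $W/T\le\log(d/z)\le3W/T$. With $c=\sqrt\kappa/30$ and $n$ large, this gives
\begin{equation}\label{zd}
 z<d\le z+\delta(n)z .
\end{equation}

The choice $z=x$ proves the first assertion of Theorem \ref{main}. If $x\ge\exp(3n\log\log n)$, then by \eqref{n2} we may take $z=x/d_2$ for any divisor $d_2$ of $n_2$. The resulting divisors $dd_2$ of $n!$ are distinct and lie in $(x,x+\delta(n)x]$. Their number is $\tau(n!)/\tau(n_1)$, and
\[
 \log\tau(n_1)\le\pi(y)\log(n+1)\ll\frac{n}{(\log n)^{3/2}},\qquad
 \log\tau(n!)\ge\pi(n)\log2\gg\frac n{\log n}.
\]
This proves the second assertion. The bound for $G(n)$ follows by taking $x=d$ when $d\le\sqrt{n!}$, and $x=n!/d'$ otherwise.

For Corollary \ref{smooth}, choose $j\ge0$ with $e^k\le2^{-j}x<2e^k$. Theorem \ref{main}, applied to $k!$ and $2^{-j}x$, gives a divisor of $k!$, which we multiply by $2^j$. The second statement of the corollary is the case $k=\lfloor\log x\rfloor$.

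It remains to prove Theorems \ref{dets} and \ref{approx}. Sections 2 and 3 contain the preparations. Theorem \ref{dets} is proved in Section 4, and Theorem \ref{approx} in Section 5.

\section{Notation and definitions}

The letter $p$ denotes a prime. All implied constants are absolute, and $y$ is larger than a suitable absolute constant. The Euclidean norm is written $\|\cdot\|$.

For vectors $w_1,\dots,w_r$ in a Euclidean space, $\vol(w_1,\dots,w_r)$ is the square root of their Gram determinant. The determinant of a lattice is the volume of a basis, and $\det\{0\}=1$. Linearly independent vectors with integer coordinates have volume at least $1$. A sublattice $M'$ of $M$ is \emph{primitive} if $M/M'$ is torsion-free. In that case the projection of $M$ orthogonal to $M'$ is a lattice of determinant $\det M/\det M'$.

For $a\in\R^{\cP}$ put
\[
 t=t(a)=\frac{a_2}{\log2},\qquad \varepsilon_p=\varepsilon_p(a)=a_p-t\log p,
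\]
so that $\varepsilon_2=0$. Define $\Psi(a)\in\R^{\cP}$ by
\begin{equation}\label{Psi}
 \Psi(a)_2=\frac tT,\qquad \Psi(a)_p=\varepsilon_p\sqrt{y/p}\quad(3\le p\le y).
\end{equation}
From \eqref{Phi} we get $\langle\Phi(v),\Psi(a)\rangle=\sum_pv_pa_p$, and so $\Lambda^*=\Psi(\Z^{\cP})$. We identify $\Lambda^*$ with $\Z^{\cP}$, equipped with the Euclidean norm
\begin{equation}\label{norm}
 \|a\|_*=\|\Psi(a)\|=\Big(\frac{t^2}{T^2}+\sum_{p\le y}\frac yp\,\varepsilon_p^2\Big)^{1/2}.
\end{equation}
Determinants of sublattices of $\Lambda^*$ refer to this norm.

We extend $a$ and $\varepsilon$ to completely additive functions on the integers $1\le m\le y$ by $a(p)=a_p$ and $\varepsilon(p)=\varepsilon_p$. Then
\begin{equation}\label{split}
 a(m)=t\log m+\varepsilon(m).
\end{equation}
Put
\[
 N=\lfloor y/4\rfloor,\qquad I=\{N,N+1,\dots,3N\}.
\]
For an integer $0\le u\le N$, define the linear map $\phi_u:\R^{\cP}\to\R^I$ and the vector $\ell_u\in\R^I$ by
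\begin{equation}\label{phi}
 \phi_u(a)=\big(a(x+u)\big)_{x\in I},\qquad \ell_u=\big(\log(x+u)\big)_{x\in I}.
\end{equation}
Note that $\phi_u$ maps $\Z^{\cP}$ into $\Z^I$. We write $\mathbf 1$ for the vector in $\R^I$ with all coordinates equal to $1$.

\section{Auxiliary lemmas}

The first two lemmas are quoted from the literature.

\begin{lemma}[Tur\'an--Kubilius; see {\cite[Chapter III.3]{Ten}}]\label{TK}
Let $f$ be a real additive function and put
\[
 A_f=\sum_{p^k\le y}\frac{f(p^k)}{p^k}\Big(1-\frac1p\Big).
\]
Then
\[
 \sum_{m\le y}\big(f(m)-A_f\big)^2\ll y\sum_{p^k\le y}\frac{f(p^k)^2}{p^k}.
\]
\end{lemma}

\begin{lemma}[Regev and Stephens-Davidowitz \cite{RSD}]\label{RM}
Let $\mathcal L\subset\R^s$ be a lattice all of whose sublattices have determinant at least $1$. With $\sigma_0=10(\log s+2)$, we have
\[
 \sum_{z\in\mathcal L}e^{-\pi\sigma_0^2\|z\|^2}\le\frac32 .
\]
\end{lemma}

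The next lemma is a standard part of the theory of semistable lattices; see \cite{Grayson}.

\begin{lemma}\label{semi}
The quantity $(\det M)^{1/\rank M}$ attains a minimum $\mu$ over the non-zero sublattices $M$ of $\Lambda^*$. If $M$ attains it and $M'$ is a sublattice of $M$, then
\[
 \frac{\det M}{\det M'}\le\mu^{\rank M-\rank M'}.
\]
\end{lemma}

\begin{proof}
The determinant of a sublattice of rank $r$ is the length of a non-zero vector of the lattice $\bigwedge^r\Lambda^*$. So for each $r$ there is a least determinant, and the minimum $\mu$ exists. The inequality follows from $\det M=\mu^{\rank M}$ and $\det M'\ge\mu^{\rank M'}$.
\end{proof}

The vectors $\ell_u$ are very close to polynomials of low degree. We can therefore contract all of them at once, at a small cost in volume.

\begin{lemma}\label{contract}
There is an invertible linear map $D:\R^I\to\R^I$ of norm at most $1$ such that
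\begin{equation}\label{Dl}
 \|D\mathbf 1\|\le1,\qquad \|D\ell_u\|\le\frac2T\quad(0\le u\le N),
\end{equation}
and such that, for all linearly independent $w_1,\dots,w_R\in\Z^I$,
\begin{equation}\label{Dvol}
 \vol(Dw_1,\dots,Dw_R)\ge e^{-N/10}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q_0,\dots,q_{2N}$ be the orthonormal basis of $\R^I$ obtained from $1,x,\dots,x^{2N}$ by the Gram--Schmidt process. For $x\in I$ we have $|x-2N|\le(2N+u)/2$, and
\[
 \log(x+u)=\log(2N+u)+\sum_{i\ge1}\frac{(-1)^{i-1}}{i}\Big(\frac{x-2N}{2N+u}\Big)^i .
\]
Thus, for $j\ge1$, the function $\log(x+u)$ is within $2^{1-j}$ of a polynomial of degree less than $j$ throughout $I$. The vector $q_j$ is orthogonal to such polynomials, and $|I|\le y$. Hence $|\langle\ell_u,q_j\rangle|\le2^{1-j}\sqrt y$ for $j\ge1$. Also $|\langle\ell_u,q_0\rangle|\le\sqrt y\log y$. In all cases
\[
 |\langle\ell_u,q_j\rangle|\le2^{-j}y .
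\]
Define
\[
 Dq_j=\gamma_jq_j,\qquad \gamma_j=\min\Big(1,\frac{(3/2)^j}{yT}\Big).
\]
Then $\|D\mathbf 1\|=\sqrt{|I|}/(yT)\le1$, and
\[
 \|D\ell_u\|^2\le\frac1{T^2}\sum_{j\ge0}\Big(\frac34\Big)^{2j}=\frac{16}{7T^2}.
\]
This proves \eqref{Dl}.

Put $L=\log T=\sqrt y/25$, so that $\log(yT)\le2L$ for large $y$. Every $\gamma_j$ is at least $e^{-2L}$. Moreover $\gamma_j<1$ only when $j<2L/\log(3/2)$, which holds for at most $6L$ values of $j$. Therefore
\[
 \prod_j\gamma_j\ge e^{-12L^2}=e^{-12y/625}\ge e^{-N/10}.
\]
The map $D$ multiplies $R$-dimensional volumes by at least the product of its $R$ smallest eigenvalues. All the eigenvalues are at most $1$, so this product is at least $\prod_j\gamma_j$. Since $\vol(w_1,\dots,w_R)\ge1$, we obtain \eqref{Dvol}.
\end{proof}

\begin{lemma}\label{bounded}
There is an absolute constant $C_1\ge1$ such that
\[
 \|D\phi_u(a)\|\le C_1\|a\|_*\qquad(a\in\R^{\cP},\ 0\le u\le N).
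\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{TK} to $f=\varepsilon$ and write $A=A_\varepsilon$. We have $\varepsilon(p^k)=k\varepsilon_p$ and $\sum_{k\ge1}k^2p^{-k}\ll1/p$. So, by \eqref{norm},
\[
 \sum_{m\le y}\big(\varepsilon(m)-A\big)^2\ll\sum_{p\le y}\frac yp\,\varepsilon_p^2\le\|a\|_*^2 .
\]
By Cauchy's inequality,
\[
 |A|\ll\sum_{p\le y}\frac{|\varepsilon_p|}{p}\le\|a\|_*\Big(\sum_{p\le y}\frac1{py}\Big)^{1/2}\le\|a\|_* .
\]
It follows from \eqref{split} that
\[
 \phi_u(a)=t\ell_u+A\mathbf 1+w,\qquad \|w\|\ll\|a\|_* .
\]
Now use \eqref{Dl}, the bound $|t|/T\le\|a\|_*$, and the fact that $D$ has norm at most $1$.
\end{proof}

\begin{lemma}\label{rec}
Let $a\in\R^{\cP}$ and $1\le R\le N/10$. Suppose that there are a real $R\times R$ matrix $B$ and vectors $\mathbf g,\mathbf h\in\R^R$ such that
\[
 a(x)=\langle\mathbf g,B^{x-N}\mathbf h\rangle\qquad(x\in I).
\]
Then $a_2=0$.
\end{lemma}

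\begin{proof}
Put $B$ in Jordan form. Its nilpotent blocks contribute nothing once $x-N\ge R$. Hence
\[
 a(x)=E(x):=\sum_\lambda P_\lambda(x)\lambda^x\qquad(N+R\le x\le3N),
\]
where $\lambda$ runs over the non-zero eigenvalues of $B$, the $P_\lambda$ are polynomials with $\deg P_\lambda<m_\lambda$, and $\sum_\lambda m_\lambda\le R$. The function $E$ is defined on all of $\Z$. Consider
\[
 F(x)=E(2x)-E(x)-a_2\qquad(x\in\Z).
\]
It satisfies the linear recurrence with characteristic polynomial
\[
 (X-1)\prod_\lambda(X-\lambda)^{m_\lambda}(X-\lambda^2)^{m_\lambda}.
\]
This polynomial has degree at most $2R+1$ and a non-zero constant term, so the recurrence can be run in both directions.

If $N+R\le x\le N+3R$, then both $x$ and $2x$ lie in $[N+R,3N]$, because $6R\le N$. For these $2R+1$ consecutive integers, complete additivity gives
\[
 F(x)=a(2x)-a(x)-a(2)=0 .
\]
Hence $F$ vanishes on $\Z$. Finally, $F(0)=-a_2$.
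\end{proof}

\section{Estimation of $\det M$}

We prove Theorem \ref{dets} with $\eta=1/(eC_1)$. Let $\mu$ and $M$ be as in Lemma \ref{semi}, and suppose for a contradiction that
\begin{equation}\label{hyp}
 \mu<\frac1{eC_1}.
\end{equation}
Put $V_{-1}=\{0\}$. For $0\le u\le N$, let $V_u$ be the real subspace of $\R^I$ spanned by
\[
 \phi_0(M),\ \phi_1(M),\ \dots,\ \phi_u(M).
\]
In Section 4.1 we show that these spaces have small dimension. In Section 4.2 we deduce that every element of $M$ satisfies a short recurrence.

\subsection{The dimension of $V_N$}
For $0\le u\le N$ let
\[
 M_u=\{a\in M:\ \phi_u(a)\in V_{u-1}\}.
\]
This is a primitive sublattice of $M$. Let $r_u$ be the rank of $M/M_u$, and choose $a_{u,1},\dots,a_{u,r_u}\in M$ whose classes form a basis of $M/M_u$.

The vectors $\phi_u(a_{u,i})$ have integer coordinates, and they span $V_u$ modulo $V_{u-1}$. They are also linearly independent modulo $V_{u-1}$. Indeed, $V_{u-1}$ is spanned by integer vectors, so a real relation would give an integer relation. A non-trivial integer combination of the $a_{u,i}$ would then lie in $M_u$, which is impossible. Consequently the vectors
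\[
 \phi_u(a_{u,i})\qquad(0\le u\le N,\ 1\le i\le r_u)
\]
form a basis of $V_N$, and $\dim V_N=\sum_ur_u$.

Let $\Pi_u$ be the orthogonal projection of $\R^I$ onto the orthogonal complement of $DV_{u-1}$. Orthogonalizing one block at a time and using \eqref{Dvol}, we obtain
\begin{equation}\label{lower}
 e^{-N/10}\le\prod_{u=0}^N\vol\big(\Pi_uD\phi_u(a_{u,1}),\dots,\Pi_uD\phi_u(a_{u,r_u})\big),
\end{equation}
where an empty block contributes $1$.

The linear map $\Pi_uD\phi_u$ vanishes on $M_u$. So in the $u$-th factor we may replace each $a_{u,i}$ by its projection orthogonal to $M_u$, taken with respect to $\|\cdot\|_*$. These projections have volume $\det M/\det M_u$, which is at most $\mu^{r_u}$ by Lemma \ref{semi}. By Lemma \ref{bounded}, the map $\Pi_uD\phi_u$ has norm at most $C_1$. In view of \eqref{hyp}, the $u$-th factor in \eqref{lower} is therefore at most
\[
 (C_1\mu)^{r_u}\le e^{-r_u}.
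\]
Multiplying these bounds, we conclude that
\begin{equation}\label{dim}
 \dim V_N\le\frac N{10}.
\end{equation}

\subsection{The recurrence}
We claim that $a_2=0$ for every $a\in M$. If $V_0=\{0\}$, this follows from $a_2=a(2N)-a(N)$. So assume that $V_0\ne\{0\}$.

By \eqref{dim}, the chain $V_0\subset V_1\subset\dots\subset V_N$ cannot increase at every step. Choose $1\le u\le N$ with $V_u=V_{u-1}$, and let $R=\dim V_{u-1}$. Then $1\le R\le N/10$. Choose a basis of $V_{u-1}$ of the form
\[
 \phi_{u_1}(b_1),\ \dots,\ \phi_{u_R}(b_R),\qquad b_i\in M,\quad 0\le u_i\le u-1,
\]
and put
\[
 \mathbf f(x)=\big(b_1(x+u_1),\dots,b_R(x+u_R)\big)\qquad(N\le x\le3N+1).
\]
Each vector $\phi_{u_i+1}(b_i)$ lies in $V_u=V_{u-1}$, so it is a linear combination of this basis. In other words, there is a real $R\times R$ matrix $B$ such that
\[
 \mathbf f(x+1)=B\,\mathbf f(x)\qquad(x\in I).
\]
Thus $\mathbf f(x)=B^{x-N}\mathbf f(N)$ for $x\in I$.

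Now let $a\in M$. Since $\phi_0(a)\in V_0\subset V_{u-1}$, there is a vector $\mathbf g$ with
\[
 a(x)=\langle\mathbf g,\mathbf f(x)\rangle=\langle\mathbf g,B^{x-N}\mathbf f(N)\rangle\qquad(x\in I).
\]
Lemma \ref{rec} gives $a_2=0$, as claimed.

For $a\in M$ we now have $t(a)=0$. So, by \eqref{Psi},
\[
 \Psi(a)_p=a_p\sqrt{y/p}\qquad\text{for all }p\le y .
\]
Hence $\Psi(M)$ is the image of a sublattice of $\Z^{\cP}$ under a diagonal map whose entries are all at least $1$. Such a map does not decrease volumes. Therefore $\det M\ge1$ and $\mu\ge1$, contrary to \eqref{hyp}. This proves Theorem \ref{dets}. \qed

\section{Estimation of the Gaussian sum}

We derive Theorem \ref{approx} from Theorem \ref{dets} by Banaszczyk's method of Gaussian weights \cite{Ban}. Let $s=\pi(y)$, and put
\[
 \sigma=\frac{10(\log s+2)}{\eta},\qquad
 \Theta(w)=\sum_{x\in\Lambda+w}e^{-\pi\|x\|^2/\sigma^2}\quad(w\in\R^{\cP}).
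\]
By Theorem \ref{dets}, the lattice $\eta^{-1}\Lambda^*$ satisfies the hypothesis of Lemma \ref{RM}. Removing the term $z=0$, we get
\[
 \sum_{z\in\Lambda^*\setminus\{0\}}e^{-\pi\sigma^2\|z\|^2}\le\frac12 .
\]
Poisson summation gives
\[
 \Theta(w)=\frac{\sigma^s}{\det\Lambda}\sum_{z\in\Lambda^*}e^{-\pi\sigma^2\|z\|^2}e^{2\pi i\langle z,w\rangle}.
\]
The last sum lies between $1/2$ and $3/2$, and so
\begin{equation}\label{flat}
 \Theta(w')\le3\,\Theta(w)\qquad\text{for all }w,w'\in\R^{\cP}.
\end{equation}

Let $\mathbf e_p$ be the unit vector indexed by $p$, and let $h=\sqrt{\log y}$. Completing the square and applying \eqref{flat}, we find that for either sign
\[
 \sum_{x\in\Lambda+w}e^{-\pi\|x\|^2/\sigma^2}e^{\pm2\pi hx_p/\sigma}
 =e^{\pi h^2}\,\Theta(w\mp h\sigma\mathbf e_p)\le3e^{\pi h^2}\Theta(w).
\]
If $\pm x_p\ge h\sigma$, the second exponential on the left is at least $e^{2\pi h^2}$. Such points therefore contribute at most $3e^{-\pi h^2}\Theta(w)$ to $\Theta(w)$. Summing over $p$ and over both signs gives
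\[
 \sum_{\substack{x\in\Lambda+w\\ \max_p|x_p|\ge h\sigma}}e^{-\pi\|x\|^2/\sigma^2}
 \le6s\,y^{-\pi}\,\Theta(w)<\Theta(w).
\]
Hence every translate $\Lambda+w$ contains a point $x$ with
\[
 \max_p|x_p|<h\sigma\le C_0(\log y)^{3/2}=W,
\]
where $C_0$ is an absolute constant.

Take $w=-T\xi\,\mathbf e_2$ and write $x=\Phi(v)+w$ with $v\in\Z^{\cP}$. By \eqref{Phi}, the coordinate indexed by $2$ gives the first inequality in \eqref{app}, and the other coordinates give the second. This proves Theorem \ref{approx}, and with it Theorem \ref{main} and Corollary \ref{smooth}. \qed

\end{document}
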